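\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title{Single-Letter Bounds and Exact Exponents for\\ Guesswork with Quantum Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How fast does the number of guesses needed to find a long random string grow when the guesser holds quantum side information about each letter? Hanson, Katariya, Datta, and Wilde placed the exponent between a sandwiched and a measured conditional R\'enyi entropy of order $1/2$, and asked whether it equals the former. In this paper, we sharpen both bounds. Our lower bound is the logarithm of a projective tensor norm, which we prove to be multiplicative. Our upper bound converts non-Hermitian decompositions of the identity into collective measurements. The two bounds meet for every classical-quantum state once it is guessed together with finitely many copies of a fixed ensemble of three pure states, which gives an exact single-letter formula in this catalytic setting. Without a catalyst, we determine the exponent for all qubit side information, and for all sufficiently small guessing moments of every state. For side-information states of full rank, we also give necessary and sufficient conditions for each of the two earlier bounds to be tight.
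\end{abstract}

\section{Introduction}

An attacker who can only test candidates for a secret one at a time cares about the expected number of tests. Its minimum value is the \emph{guesswork}, introduced by Massey~\cite{Massey}. Arikan~\cite{Arikan} showed that for $n$ independent copies of a letter $X$ with classical side information $Y$, the guesswork grows exponentially, at a rate given by Arimoto's conditional R\'enyi entropy of order $1/2$.

Guesswork with a quantum system $B$ as side information was first studied by Chen \emph{et al.}~\cite{CCWF}. Hanson, Katariya, Datta, and Wilde~\cite{HKDW} proved that sequential strategies reduce to a single measurement. They deduced that the exponent $\sE_1(\rho)$ of a classical-quantum (c-q) state $\rho_{XB}$ satisfies
\begin{equation}\label{eq:old}
\widetilde H^{\uparrow}_{1/2}(X|B)_\rho\;\le\;\sE_1(\rho)\;\le\;H^{\uparrow,M}_{1/2}(X|B)_\rho .
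\end{equation}
The left side is the sandwiched conditional R\'enyi entropy. The right side is the exponent obtained by measuring each copy separately. They asked whether the first inequality is always an equality. Later work has treated the single-copy problem: closed forms and exact algorithms for qubit ensembles were found in~\cite{DBK1,DBK2}, and bounds in terms of the Holevo information in~\cite{MBR}. We know of no published improvement of~\eqref{eq:old}. One difficulty is that an entangled measurement on independent systems can rule out candidates that separate measurements cannot, as in the argument of Pusey, Barrett, and Rudolph~\cite{PBR}. This effect was studied for general cost functions in~\cite{WDA}.

In this paper, we work with the norm $\|e\|=\sum_x\sqrt{p_X(x)\ip{e}{\rho_B^xe}}$ on the Hilbert space of $B$. The upper bound in~\eqref{eq:old} is the logarithm of the least value of $\sum_y\|e_y\|^2$ over measurements $\sum_ye_ye_y^\dagger=\one$. We drop the requirement that the terms be positive, and define
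\begin{equation}
\Pi_1(\rho):=\min\Big\{\sum_j\|a_j\|\,\|b_j\| \;:\; \sum_ja_jb_j^\dagger=\one\Big\}.
\end{equation}
We show that $\Pi_1$ is multiplicative under tensor products, and that $\widetilde H^{\uparrow}_{1/2}(X|B)_\rho\le\ln\Pi_1(\rho)\le\sE_1(\rho)$. A decomposition $\sum_ja_jb_j^\dagger$ is not a measurement. Nevertheless, we show how to build collective measurements from it, and so obtain a single-letter upper bound that refines the one in~\eqref{eq:old}.

Our main result is that these two bounds meet in the presence of a catalyst. Let $\omega_0$ be the c-q state of three equiprobable pure states with pairwise inner products $-1/4$. Its exponent is $\ln(3/2)$, and is attained by separate measurements. For \emph{every} c-q state $\rho$, and every $k$ above an explicit finite threshold, we prove that
\begin{equation}
\sE_1(\rho\otimes\omega_0^{\otimes k})=\ln\Pi_1(\rho)+k\,\sE_1(\omega_0).
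\end{equation}
Thus $\ln\Pi_1(\rho)$ is exactly what the secret $X$ adds to the exponent of an attacker who must also guess the catalyst. We also determine how small the exponent of a catalyst with this effect can be. For linearly independent pure states, $\ln\Pi_1$ is the logarithmic coherence~\cite{BCP,RPWL} of their weighted Gram matrix.

We then return to~\eqref{eq:old}. Its upper bound is exact whenever $B$ is a qubit. For full-rank states $\rho_B^x$ in any dimension, we characterize equality in each of the two bounds by a condition on one copy. In particular, the question of~\cite{HKDW} has a negative answer for almost every state with at least three letters and $\dim B\ge2$. We do not obtain a formula for every state in the absence of a catalyst.

\paragraph*{Overview}
Section~\ref{sec:problem} states the problem, for all moments of order at most one. Section~\ref{sec:decomp} expresses it through decompositions of the identity. The two bounds are proved in Section~\ref{sec:bounds}, and the catalytic formula in Section~\ref{sec:catalyst}. Section~\ref{sec:tight} treats equality in~\eqref{eq:old}. Section~\ref{sec:examples} computes the exponent for the BB84 states, the trine states, and an ensemble that requires collective measurements.

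\section{Statement of the problem}\label{sec:problem}

Alice draws $x$ from a finite alphabet $\cX$ with probability $p_X(x)>0$, and Bob receives the state $\rho_B^x$ on a Hilbert space $\cH$ of finite dimension $d_B$. We write
\begin{equation}
\rho_x:=p_X(x)\rho_B^x,\qquad \rho\equiv\rho_{XB}=\sum_x|x\rangle\!\langle x|\otimes\rho_x,\qquad \rho_B=\sum_x\rho_x .
\end{equation}
We restrict $\cH$ to the support of $\rho_B$, so that the least eigenvalue $\mu$ of $\rho_B$ is positive. Bob submits guesses until one is correct, and may act on $B$ as he likes between guesses.

Fix $s\in(0,1]$ and put $\alpha:=1/(1+s)\in[1/2,1)$. Let $G_s(X|B)_\rho$ be the least possible $s$th moment of the number of guesses. The guesswork is the case $s=1$. For $A\ge0$ define
\begin{equation}
f(A):=\Big(\sum_x(\tr\rho_xA)^\alpha\Big)^{1/\alpha},\qquad
\Gamma_s(\rho):=\inf_{\{E_y\}}\sum_yf(E_y),
\end{equation}
where the infimum is over POVMs with finitely many outcomes. In the notation of~\cite{HKDW}, $\ln\Gamma_s(\rho)=sH_\alpha^{\uparrow,M}(X|B)_\rho$.

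We use two known results. First, every strategy of Bob is equivalent to a single POVM followed by classical guessing~\cite[Theorem~1]{HKDW}. Second, for a classical pair $(X,Y)$ the least $s$th moment lies between $(1+\ln|\cX|)^{-s}S$ and $S$, where $S=\sum_y(\sum_xp_{XY}(x,y)^\alpha)^{1/\alpha}$~\cite{Arikan}. Together they give
\begin{equation}\label{eq:arikan}
(1+\ln|\cX|)^{-s}\,\Gamma_s(\rho)\le G_s(X|B)_\rho\le\Gamma_s(\rho).
\end{equation}
Product measurements show that $\Gamma_s(\rho\otimes\sigma)\le\Gamma_s(\rho)\Gamma_s(\sigma)$. By Fekete's lemma, the \emph{exponent}
\begin{equation}\label{eq:exponent}
\sE_s(\rho):=\lim_{n\to\infty}\frac1n\ln G_s(X^n|B^n)_{\rho^{\otimes n}}
=\lim_{n\to\infty}\frac1n\ln\Gamma_s(\rho^{\otimes n})=\inf_{n}\frac1n\ln\Gamma_s(\rho^{\otimes n})
\end{equation}
exists, and $\sE_s(\rho^{\otimes n})=n\sE_s(\rho)$. The bounds~\eqref{eq:old} read $\ln\Phi(\rho)\le\sE_1(\rho)\le\ln\Gamma_1(\rho)$, where
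\begin{equation}
\Phi(\rho):=\exp\widetilde H^\uparrow_{1/2}(X|B)_\rho=\max_{\sigma_B}\Big(\sum_x\big\|\sqrt{\rho_x}\sqrt{\sigma_B}\big\|_1\Big)^2
\end{equation}
and the maximum is over states. Schatten norms are written $\|\cdot\|_p$. For a vector $v$, we write $|v|$ for the Euclidean norm and $|v|_1$ for the $\ell_1$ norm. Standard basis vectors are written $\delta_x$. All families of vectors below are finite.

\section{Decompositions of the identity}\label{sec:decomp}

\subsection{Measurements}

For non-negative numbers $t_x$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\Big(\sum_xt_x^\alpha\Big)^{1/\alpha}=\min_q\sum_{x:\,t_x>0}q_x^{-s}\,t_x ,
\end{equation}
where $q$ ranges over probability vectors and $q_x\propto t_x^\alpha$ is optimal. Hence $f$ is an infimum of linear functions, and $f(A+A')\ge f(A)+f(A')$. Moreover, $\tr\rho_BA\le f(A)\le|\cX|^s\tr\rho_BA$. Since $2\alpha\ge1$ and $\rho_B>0$, the expression
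\begin{equation}
\|e\|\equiv\|e\|_\rho:=f(ee^\dagger)^{1/2}=\Big(\sum_x|\sqrt{\rho_x}\,e|^{2\alpha}\Big)^{1/(2\alpha)}
\end{equation}
is a norm on $\cH$. It satisfies $\|e\otimes e'\|_{\rho\otimes\sigma}=\|e\|_\rho\|e'\|_\sigma$.

Define the \emph{cost} of an operator $A\ge0$ by
\begin{equation}
c(A):=\min\Big\{\sum_k\|e_k\|^2\;:\;A=\sum_ke_ke_k^\dagger\Big\}.
\end{equation}
The minimum exists because $c$ is the gauge of the compact convex hull of $\{ee^\dagger:\|e\|\le1\}$. The cost is positively homogeneous and subadditive. It is also submultiplicative under tensor products, and invariant under permutations of identical copies. By the superadditivity of $f$,
\begin{equation}\label{eq:cost}
\tr\rho_BA\le c(A)\le f(A)\le|\cX|^s\tr\rho_BA,\qquad\text{and hence}\qquad \Gamma_s(\rho)=c(\one).
\end{equation}
An \emph{optimal measurement} will mean a family of non-zero vectors $\{e_y\}$ attaining $c(\one)$.

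The convex function $c$ has a subgradient $Y=Y^\dagger$ at the interior point $\one$ of its domain. By homogeneity,
\begin{equation}\label{eq:cert}
\tr Y=\Gamma_s(\rho),\qquad \ip{e}{Ye}\le\|e\|^2\quad\text{for all }e\in\cH .
\end{equation}
We call a Hermitian $Y$ satisfying~\eqref{eq:cert} a \emph{certificate}. For any certificate and any optimal measurement, the non-negative numbers $\|e_y\|^2-\ip{e_y}{Ye_y}$ sum to zero. Therefore
\begin{equation}\label{eq:slack}
\ip{e_y}{Ye_y}=\|e_y\|^2\quad\text{for all }y .
\end{equation}

\subsection{Non-Hermitian decompositions}

Define
\begin{align}
\Pi_s(\rho)&:=\min\Big\{\sum_j\|a_j\|\,\|b_j\|\;:\;\sum_ja_jb_j^\dagger=\one\Big\}\label{eq:primal}\\
&\phantom{:}=\max\big\{|\tr T|\;:\;|\ip{b}{Ta}|\le\|a\|\,\|b\|\ \text{ for all }a,b\in\cH\big\}.\label{eq:dual}
\end{align}
The first line is the value at $\one$ of the norm whose unit ball is the convex hull of $\{ab^\dagger:\|a\|,\|b\|\le1\}$. The second line is its expression through the dual norm. We call an operator $T$ that is feasible in~\eqref{eq:dual} \emph{contractive}. In~\eqref{eq:primal} we may delete zero terms and rescale the others so that $\|a_j\|=\|b_j\|$. We call such a decomposition \emph{balanced}.

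By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:psd}
Y\ge0\ \text{ and }\ \ip{e}{Ye}\le\|e\|^2\ \text{ for all }e\quad\Longrightarrow\quad Y\text{ is contractive}.
\end{equation}
This applies to $Y=\rho_B$. Thus $1\le\Pi_s(\rho)\le\Gamma_s(\rho)\le|\cX|^s$.

\subsection{Linearly independent pure states}\label{sec:gram}

Let $s=1$ and $\rho_B^x=\psi_x\psi_x^\dagger$, with the $\psi_x$ linearly independent. Their weighted Gram matrix $K_{xx'}=\sqrt{p_X(x)p_X(x')}\ip{\psi_x}{\psi_{x'}}$ is positive definite with unit trace, and every such matrix arises in this way. Up to a unitary, $\sqrt{p_X(x)}\,\psi_x=K^{1/2}\delta_x$, so that $\|e\|=|K^{1/2}e|_1$. In the \emph{Gram coordinates} $v=K^{1/2}e$, decompositions of $\one$ become decompositions of $K$, and
\begin{equation}\label{eq:gram}
\Gamma_1(\rho)=\min\Big\{\sum_y|v_y|_1^2:\ K=\sum_yv_yv_y^\dagger\Big\},\qquad \Pi_1(\rho)=\sum_{x,x'}|K_{xx'}| .
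\end{equation}
For the second formula, ``$\le$'' follows by expanding $K$ entrywise, and ``$\ge$'' is the triangle inequality. These two matrix functions have been compared in harmonic analysis~\cite{BORWZ,BJ,BMS}. After subtracting one, they are the convex roof of the $\ell_1$ coherence and the $\ell_1$ coherence itself, which were compared in~\cite{RPWL,Xu}.

\section{Single-letter bounds}\label{sec:bounds}

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
For all c-q states $\rho,\sigma$ and all $s\in(0,1]$,
\begin{equation}\label{eq:mult}
\Pi_s(\rho\otimes\sigma)=\Pi_s(\rho)\,\Pi_s(\sigma).
\end{equation}
Consequently, for every $n$,
\begin{equation}\label{eq:lower}
G_s(X^n|B^n)_{\rho^{\otimes n}}\ge\frac{\Pi_s(\rho)^n}{(1+n\ln|\cX|)^s},\qquad\text{and}\qquad\sE_s(\rho)\ge\ln\Pi_s(\rho).
\end{equation}
Moreover, $\Pi_1(\rho)\ge\Phi(\rho)$.
\end{theorem}

The proof rests on the following lemma, which is an explicit instance of Pietsch's factorization of $2$-summing operators. We combine two such factorizations as in the classical proof that a product of two $2$-summing operators is nuclear~\cite{DJT}. Related uses of $2$-summing operators appear in~\cite{AM,BJ}.

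\begin{lemma}\label{lem:factor}
Let $\rho$ and $\sigma$ have side-information spaces $\cH$ and $\cH'$. Every $v\in\cH\otimes\cH'$ can be written as $v=\sum_{k=1}^re_k\otimes u_k$, where
\begin{equation}\label{eq:factor}
\sum_k\|e_k\|_\rho^2\le\|v\|_{\rho\otimes\sigma}^2,\qquad \Big\|\sum_kt_ku_k\Big\|_\sigma\le|t|\quad\text{for all }t\in\mathbb C^r .
\end{equation}
\end{lemma}

\begin{pf}
We may assume $v\ne0$. For each letter $z$ of $\sigma$, let $W_z:=\tr_{\cH'}[(\one\otimes\sqrt{\sigma_z})vv^\dagger(\one\otimes\sqrt{\sigma_z})]\ge0$. Then $\tr\rho_xW_z=\ip{v}{(\rho_x\otimes\sigma_z)v}$, and so $\sum_zf(W_z)^\alpha=\|v\|^{2\alpha}$. Discard the $z$ with $W_z=0$, and set
\begin{equation}
q_z:=f(W_z)^\alpha/\|v\|^{2\alpha}>0,\qquad W:=\sum_zq_z^{-s}W_z .
\end{equation}
By~\eqref{eq:cost} and the equality case of~\eqref{eq:holder}, $c(W)\le\sum_zq_z^{-s}f(W_z)=\|v\|^2$. Hence $W=\sum_{k=1}^re_ke_k^\dagger$ with $\sum_k\|e_k\|^2\le\|v\|^2$.

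For $\phi\in\cH$, let $v_\phi:=(\phi^\dagger\otimes\one)v\in\cH'$ and $t_\phi:=(\ip{\phi}{e_k})_k\in\mathbb C^r$. Since $\ip{v_\phi}{\sigma_zv_\phi}=\ip{\phi}{W_z\phi}$, equation~\eqref{eq:holder} gives
\begin{equation}
\|v_\phi\|_\sigma^2\le\ip{\phi}{W\phi}=|t_\phi|^2 .
\end{equation}
Both $v_\phi$ and $t_\phi$ are antilinear in $\phi$. Thus $t_\phi\mapsto v_\phi$ is a well-defined linear map of norm at most one on a subspace of $\mathbb C^r$. Let $J$ be its composition with the orthogonal projection onto that subspace, and put $u_k:=J\delta_k$. Then the second inequality in~\eqref{eq:factor} holds. Finally, $\sum_k\ip{\phi}{e_k}u_k=Jt_\phi=v_\phi$ for all $\phi$, which means that $v=\sum_ke_k\otimes u_k$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:lower}]
Tensor products of decompositions give ``$\le$'' in~\eqref{eq:mult}. For the converse, it suffices by~\eqref{eq:dual} to show that $T\otimes T'$ is contractive when $T$ and $T'$ are. Given $v,v'\in\cH\otimes\cH'$, write $v=\sum_ke_k\otimes u_k$ by Lemma~\ref{lem:factor}. Write $v'=\sum_lu'_l\otimes e'_l$ by the same lemma with the two systems exchanged. For every $e\in\cH$,
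\begin{equation}
\Big(\sum_l|\ip{u'_l}{Te}|^2\Big)^{1/2}=\max_{|t|=1}\Big|\Big\langle\sum_lt_lu'_l,\,Te\Big\rangle\Big|\le\|e\| .
\end{equation}
In the same way, $\sum_k|\ip{e'}{T'u_k}|^2\le\|e'\|^2$ for every $e'\in\cH'$. Therefore
\begin{align}
|\ip{v'}{(T\otimes T')v}|^2&=\Big|\sum_{k,l}\ip{u'_l}{Te_k}\,\ip{e'_l}{T'u_k}\Big|^2
\le\sum_{k,l}|\ip{u'_l}{Te_k}|^2\ \sum_{k,l}|\ip{e'_l}{T'u_k}|^2\notag\\
&\le\sum_k\|e_k\|^2\sum_l\|e'_l\|^2\le\|v\|^2\|v'\|^2 .
\end{align}
This proves~\eqref{eq:mult}. Now $\Gamma_s(\rho^{\otimes n})\ge\Pi_s(\rho^{\otimes n})=\Pi_s(\rho)^n$, and~\eqref{eq:lower} follows from~\eqref{eq:arikan}.

For the last claim, let $s=1$. Given unitaries $U_x$, put $A_x:=\sqrt{\rho_x}\,U_x$ and $A:=\sum_xA_x$. We have $\|A\|_2=\max_{\|S\|_2=1}\operatorname{Re}\tr S^\dagger A$. For fixed $S$, the maximum of $\operatorname{Re}\tr S^\dagger A$ over the unitaries is $\sum_x\|S^\dagger\sqrt{\rho_x}\|_1=\sum_x\|\sqrt{SS^\dagger}\sqrt{\rho_x}\|_1$. Hence
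\begin{equation}\label{eq:Phi}
\Phi(\rho)=\max_{\{U_x\}}\tr AA^\dagger .
\end{equation}
Also,
\begin{equation}\label{eq:triangle}
|A^\dagger e|\le\sum_x|A_x^\dagger e|=\|e\| .
\end{equation}
By~\eqref{eq:psd}, $AA^\dagger$ is contractive, and so $\Phi(\rho)\le\Pi_1(\rho)$.
\end{pf}

\subsection{The upper bound}

The next bound combines a measurement with a non-Hermitian decomposition. Its weights may be read as the payoffs of bets on the outcomes. Condition~\eqref{eq:fair} says that no quantum state makes these bets favorable.

\begin{theorem}\label{thm:upper}
Let $\sum_ye_ye_y^\dagger=\one$, and let $\sum_ja_jb_j^\dagger=\one$ be balanced. Let $g_y,h_j>0$ satisfy
\begin{equation}\label{eq:fair}
\sum_yg_y\,e_ye_y^\dagger\le\one,\qquad\sum_jh_j\,a_ja_j^\dagger\le\one,\qquad\sum_jh_j\,b_jb_j^\dagger\le\one .
\end{equation}
Then for every $\lambda>0$ we have $\sE_s(\rho)\le\ln z$, where
\begin{equation}
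z:=\max\Big\{\sum_j\|a_j\|^2,\ \ \sum_jh_j^{-\lambda}\|a_j\|^2,\ \ \sum_yg_y^{-\lambda}\|e_y\|^2\Big\}.
\end{equation}
\end{theorem}

Taking both families to be an optimal measurement, with all weights equal to one, recovers $\sE_s\le\ln\Gamma_s$. To prove the theorem, we first show that a decomposition with a small negative part is almost as useful as a measurement.

\begin{lemma}\label{lem:negative}
Let $\ell$ be a positive integer. Suppose that $\one=Q-D$, where $0\le D\le\one/\ell$ and $c(Q),c(D)\le C$. Then
\begin{equation}
\sE_s(\rho)\le\ln(3C)+\frac1\ell\ln|\cX| .
\end{equation}
\end{lemma}

\begin{pf}
Note that $C\ge\tr\rho_BQ\ge1$. For commuting variables $u,d$ we have $u\,(u-(j-1)d)=(u+d)(u-jd)+jd^2$. Applying this for $j=1,\dots,\ell$ in turn gives, for $m\ge\ell+1$,
\begin{equation}\label{eq:poly}
u^m=(u+d)^\ell(u-\ell d)\,u^{m-\ell-1}+\sum_{j=1}^\ell j\,(u+d)^{j-1}d^2\,u^{m-j-1}.
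\end{equation}
Each term is a product of $m$ linear forms. Replace $u$ and $d$ by $\one$ and $D$, and replace each product by the tensor product of its factors, averaged over all $m!$ orderings. This averaged product is multilinear and symmetric, so~\eqref{eq:poly} becomes an operator identity on $\cH^{\otimes m}$.

The factors $\one$, $Q$, $D$, and $\one-\ell D$ are all positive semi-definite, and $c(\one-\ell D)\le|\cX|$ by~\eqref{eq:cost}. Put $\gamma_m:=\Gamma_s(\rho^{\otimes m})$ and $\gamma_0:=1$. Taking costs yields
\begin{equation}
\gamma_m\le C^\ell|\cX|\,\gamma_{m-\ell-1}+\sum_{j=1}^\ell j\,C^{j+1}\gamma_{m-j-1}.
\end{equation}
For $\tau:=3C|\cX|^{1/\ell}\ge3$ we have
\begin{equation}
C^\ell|\cX|\,\tau^{-\ell-1}+\sum_{j=1}^\ell j\,(C/\tau)^{j+1}\le\frac19+\sum_{j\ge1}j\,3^{-j-1}=\frac19+\frac14<1 .
\end{equation}
By induction, $\gamma_m\tau^{-m}\le\max_{0\le i\le\ell}\gamma_i\tau^{-i}$ for all $m$. Hence $\sE_s(\rho)\le\ln\tau$.
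\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:upper}]
Let $M:=\max\{\|\sum_ja_ja_j^\dagger\|_\infty,\|\sum_jb_jb_j^\dagger\|_\infty\}$ and $C_0:=\sum_y\|e_y\|^2$. For a unit vector $\phi$ we have $1=\sum_j\ip{\phi}{a_j}\ip{b_j}{\phi}\le M$. Fix $n\ge2$ and put $\Theta:=n^2M>1$.

We build a tree of depth $n$. A node $\nu$ at depth $i$ carries two vectors $a_\nu,b_\nu\in\cH^{\otimes i}$ and a wealth $w_\nu>0$. The root carries the scalars $(1,1,1)$. Call $\nu$ \emph{poor} if $w_\nu<\Theta$, and \emph{rich} otherwise. The children of a node at depth less than $n$ are
\begin{equation}
\begin{cases}
(a_\nu\otimes e_y,\ b_\nu\otimes e_y,\ w_\nu g_y),\ \text{ one for each }y,&\text{if $\nu$ is poor},\\
(a_\nu\otimes a_j,\ b_\nu\otimes b_j,\ w_\nu h_j),\ \text{ one for each }j,&\text{if $\nu$ is rich}.
\end{cases}
\end{equation}
Every node has $\|a_\nu\|=\|b_\nu\|$. By induction on $i$, with sums over the nodes at depth $i$,
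\begin{equation}\label{eq:inv}
\sum_\nu a_\nu b_\nu^\dagger=\one,\qquad\sum_\nu w_\nu a_\nu a_\nu^\dagger\le\one,\qquad\sum_\nu w_\nu b_\nu b_\nu^\dagger\le\one,\qquad\sum_\nu w_\nu^{-\lambda}\|a_\nu\|^2\le z^i .
\end{equation}
With sums over the leaves $\pi$, define
\begin{equation}
Q:=\frac14\sum_\pi(a_\pi+b_\pi)(a_\pi+b_\pi)^\dagger,\qquad D:=\frac14\sum_\pi(a_\pi-b_\pi)(a_\pi-b_\pi)^\dagger .
\end{equation}
Then $Q-D=\one$ by~\eqref{eq:inv}, and $c(Q),c(D)\le\sum_\pi\|a_\pi\|^2$ by the triangle inequality. In what follows, the ancestors of a leaf are the nodes above it, at depths $0,\dots,n-1$.

We first bound the costs. The root is poor, so each leaf has a last poor ancestor. If that ancestor is $\nu$, at depth $i$, then $a_\pi=a_\nu\otimes e_y\otimes a_{j_1}\otimes\dots\otimes a_{j_{n-i-1}}$. Summing over all strings of indices shows that these leaves contribute at most $\|a_\nu\|^2C_0z^{n-i-1}$. By~\eqref{eq:inv}, the sum of $\|a_\nu\|^2$ over the poor nodes at depth $i$ is at most $\Theta^\lambda z^i$. Hence
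\begin{equation}
c(Q),\,c(D)\le n\,\Theta^\lambda C_0\,z^{n-1}.
\end{equation}

Next we bound $D$. A leaf with no rich ancestor has $a_\pi=b_\pi$ and contributes nothing. If the last rich ancestor of $\pi$ is $\nu$, at depth $i$, then
\begin{equation}
a_\pi-b_\pi=(a_\nu\otimes a_j-b_\nu\otimes b_j)\otimes e_{y_1}\otimes\dots\otimes e_{y_{n-i-1}} .
\end{equation}
Sum over all strings of indices, using $(a-b)(a-b)^\dagger\le2aa^\dagger+2bb^\dagger$ and $\sum_ye_ye_y^\dagger=\one$. These leaves then contribute at most $\frac M2(a_\nu a_\nu^\dagger+b_\nu b_\nu^\dagger)\otimes\one$ to $D$. By~\eqref{eq:inv}, the sum of this operator over the rich nodes at depth $i$ is at most $(M/\Theta)\one$. Thus $D\le(nM/\Theta)\one=\one/n$.

Lemma~\ref{lem:negative}, applied to $\rho^{\otimes n}$ with $\ell=n$, now gives
\begin{equation}
n\,\sE_s(\rho)\le\ln\big(3n(n^2M)^\lambda C_0z^{n-1}\big)+\ln|\cX| .
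\end{equation}
Dividing by $n$ and letting $n\to\infty$ completes the proof.
\end{pf}

\section{The exact exponent in the presence of a catalyst}\label{sec:catalyst}

In this section $s=1$. Recall that $\omega_0$ consists of three equiprobable pure states with pairwise inner products $-1/4$, and that $\mu$ is the least eigenvalue of $\rho_B$.

\begin{theorem}\label{thm:catalyst}
Let $\rho$ be any c-q state.
\begin{enumerate}
\item[(a)] We have $\sE_1(\omega_0)=\ln\Gamma_1(\omega_0)=\ln\frac32$. For every positive integer $k\ge210\ln(|\cX|/\mu)$,
\begin{equation}
\sE_1(\rho\otimes\omega_0^{\otimes k})=\ln\Pi_1(\rho)+k\ln\tfrac32 .
\end{equation}
\item[(b)] For every $\gamma>\sE_1(\rho)-\ln\Pi_1(\rho)$, there is an ensemble $\omega$ of linearly independent pure states with $\sE_1(\omega)=\ln\Gamma_1(\omega)=\gamma$ and
\begin{equation}\label{eq:sharp}
\sE_1(\rho\otimes\omega)=\ln\Pi_1(\rho)+\gamma .
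\end{equation}
If $\gamma<\sE_1(\rho)-\ln\Pi_1(\rho)$, then no c-q state $\omega$ satisfies~\eqref{eq:sharp}.
\end{enumerate}
\end{theorem}

We first isolate the property of the catalyst that is needed.

\begin{lemma}\label{lem:catalyst}
Let $\Pi_1(\omega)=\Gamma_1(\omega)$, and let $\{u_i\}$ be an optimal measurement for $\omega$. Let $\kappa_i>0$ satisfy $\sum_i\kappa_iu_iu_i^\dagger\le\one$. For $\lambda>0$, put $\beta:=\sum_i\kappa_i^{-\lambda}\|u_i\|_\omega^2$. If
\begin{equation}\label{eq:credit}
\ln\frac{\Gamma_1(\omega)}{\beta}\ge\max\Big\{\lambda\ln\frac{|\cX|}{\mu},\ \ \sE_1(\rho)-\ln\Pi_1(\rho)\Big\},
\end{equation}
then $\sE_1(\rho\otimes\omega)=\ln\Pi_1(\rho)+\ln\Gamma_1(\omega)$.
\end{lemma}

\begin{pf}
The inequality ``$\ge$'' is Theorem~\ref{thm:lower}. For the converse, take a balanced decomposition $\{a_j,b_j\}$ attaining $\Pi_1(\rho)$, and put $M:=|\cX|/\mu$. Since $\mu|a|^2\le\|a\|^2$ and $\Pi_1(\rho)\le|\cX|$, both $\sum_ja_ja_j^\dagger$ and $\sum_jb_jb_j^\dagger$ are at most $M\one$.

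Let $\{e_y\}$ be an optimal measurement for $\rho^{\otimes n}$. Write $u_{i^n}$, $a_{j^n}$, $b_{j^n}$ for $n$-fold tensor products, and $\kappa_{i^n}$ for the product of the weights. Apply Theorem~\ref{thm:upper} to $(\rho\otimes\omega)^{\otimes n}$. Use the measurement $\{e_y\otimes u_{i^n}\}$ with weights $\kappa_{i^n}$, and the decomposition $\{a_{j^n}\otimes u_{i^n},\,b_{j^n}\otimes u_{i^n}\}$ with weights $M^{-n}\kappa_{i^n}$. Then~\eqref{eq:fair} holds, and
\begin{equation}
n\,\sE_1(\rho\otimes\omega)\le\ln\max\Big\{\big(\Pi_1(\rho)\Gamma_1(\omega)\big)^n,\ \ \big(M^\lambda\Pi_1(\rho)\beta\big)^n,\ \ \Gamma_1(\rho^{\otimes n})\beta^n\Big\}.
\end{equation}
Divide by $n$ and let $n\to\infty$. By~\eqref{eq:exponent} and~\eqref{eq:credit}, the first term has the largest exponent.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:catalyst}]
Let $F:=\frac12\sum_{1\le i<j\le3}(\delta_i-\delta_j)(\delta_i-\delta_j)^\dagger$. This matrix has diagonal entries $1$, off-diagonal entries $-\frac12$, and eigenvalues $0,\frac32,\frac32$. For an integer $m\ge1$ and $\theta\in(0,1)$, let $\omega_{m,\theta}$ be the ensemble with weighted Gram matrix
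\begin{equation}\label{eq:K}
K=3^{-m}\big[(1-\theta)\one+\theta F^{\otimes m}\big].
\end{equation}
By~\eqref{eq:gram}, $\Pi_1(\omega_{m,\theta})=1-\theta+\theta2^m$.

Expand the first term of~\eqref{eq:K} in the standard basis, and the second in the $3^m$ tensor products of the vectors $\delta_i-\delta_j$. Each such product has squared $\ell_1$ norm $4^m$ and coefficient $\theta6^{-m}$. In Gram coordinates this is a measurement with two groups of outcomes, whose total costs are $1-\theta$ and $\theta2^m$. It is therefore optimal, and
\begin{equation}
\Gamma_1(\omega_{m,\theta})=\Pi_1(\omega_{m,\theta})=\exp\sE_1(\omega_{m,\theta})=1-\theta+\theta2^m .
\end{equation}
The POVM elements in the second group sum to $S=3^{-m}\theta K^{-1/2}F^{\otimes m}K^{-1/2}$, and those in the first group sum to $\one-S$. Since $K$ commutes with $F^{\otimes m}$,
\begin{equation}
0\le S\le r\one,\qquad r:=\frac{\theta(3/2)^m}{1-\theta+\theta(3/2)^m}.
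\end{equation}
Give the two groups weights $\kappa_0\le\kappa_1$. They are admissible in Lemma~\ref{lem:catalyst} if $\kappa_0+(\kappa_1-\kappa_0)r\le1$, and then
\begin{equation}
\beta=(1-\theta)\kappa_0^{-\lambda}+\theta2^m\kappa_1^{-\lambda}.
\end{equation}

(a) We have $\omega_0=\omega_{1,1/2}$, for which $\Gamma_1=\frac32$ and $r=\frac35$. Take $\lambda=1$, $\kappa_0=\frac{10}{11}$, and $\kappa_1=\frac{35}{33}$. Then $\kappa_0+(\kappa_1-\kappa_0)r=1$ and
\begin{equation}\label{eq:209}
\beta=\frac{11}{20}+\frac{33}{35}=\frac{209}{140}=\frac{209}{210}\,\Gamma_1(\omega_0).
\end{equation}
By Theorem~\ref{thm:lower}, $\Pi_1(\omega_0^{\otimes k})=\Gamma_1(\omega_0^{\otimes k})=(3/2)^k$, and the product measurement is optimal for $\omega_0^{\otimes k}$. With product weights, the left side of~\eqref{eq:credit} is $k\ln\frac{210}{209}\ge\frac k{210}\ge\ln(|\cX|/\mu)$. Since $\sE_1(\rho)-\ln\Pi_1(\rho)\le\ln|\cX|$, Lemma~\ref{lem:catalyst} applies.

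(b) By Theorem~\ref{thm:lower}, $\gamma>0$. Choose $\lambda>0$ with $\lambda\ln(|\cX|/\mu)<\gamma$. For large $m$, put $\theta:=(e^\gamma-1)/(2^m-1)\in(0,1)$, so that $\Gamma_1(\omega_{m,\theta})=e^\gamma$. As $m\to\infty$, we have $\theta\to0$, $\theta2^m\to e^\gamma-1$, and $r\le\theta(3/2)^m\to0$. The weights $\kappa_0=1-\sqrt r$ and $\kappa_1=1/\sqrt r$ are admissible, and they give $\beta\to1$. The left side of~\eqref{eq:credit} thus tends to $\gamma$. So~\eqref{eq:credit} holds for large $m$, which proves~\eqref{eq:sharp}.

Finally, $\sE_1(\rho\otimes\omega)\ge\sE_1(\rho)$ for every $\omega$. Indeed, Bob can prepare the copies of $\omega$ himself, run a strategy for the pair, and submit only the first component of each guess. This proves the last claim.
\end{pf}

It follows that the bound of Theorem~\ref{thm:lower} is the best of its kind.

\begin{corollary}
Let $L$ be a real function of c-q states such that $L\le\sE_1$, $L(\rho\otimes\sigma)\ge L(\rho)+L(\sigma)$, and $L(\omega_0)=\sE_1(\omega_0)$. Then $L\le\ln\Pi_1$. The function $\ln\Pi_1$ has all three properties.
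\end{corollary}

\begin{pf}
For large $k$, $L(\rho)+k\ln\frac32\le L(\rho\otimes\omega_0^{\otimes k})\le\ln\Pi_1(\rho)+k\ln\frac32$ by Theorem~\ref{thm:catalyst}(a). The second statement follows from Theorem~\ref{thm:lower} and $\Pi_1(\omega_0)=\frac32$.
\end{pf}

\section{Equality in the entropic bounds}\label{sec:tight}

\subsection{The measured conditional entropy}

We first decide when separate measurements attain the exponent.

\begin{theorem}\label{thm:criterion}
Suppose that $s<1$, or that $s=1$ and every $\rho_x$ has full rank. The following are equivalent:
\begin{enumerate}
\item[(i)] $\sE_s(\rho)=\ln\Gamma_s(\rho)$;
\item[(ii)] $\Gamma_s(\rho^{\otimes n})=\Gamma_s(\rho)^n$ for all $n$;
\item[(iii)] $\Pi_s(\rho)=\Gamma_s(\rho)$.
\end{enumerate}
The implications (iii)$\Rightarrow$(i)$\Leftrightarrow$(ii) hold for every $\rho$ and every $s\in(0,1]$.
\end{theorem}

\begin{pf}
The last sentence follows from Theorem~\ref{thm:lower}, equation~\eqref{eq:exponent}, and the submultiplicativity of $\Gamma_s$. It remains to show that (ii) implies (iii).

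Under the hypothesis, $\|\cdot\|^2$ is differentiable at every $e\ne0$. Indeed, the only possible singularities are at zeros of $|\sqrt{\rho_x}\,e|^{2\alpha}$. There are none when $\rho_x$ has full rank, and when $2\alpha>1$ this function has derivative zero there. The derivative of $\|\cdot\|^2$ at $e$ in the direction $v$ is $2\operatorname{Re}\ip{v}{R(e)e}$, where
\begin{equation}
R(e):=\|e\|^{2-2\alpha}\sum_{x:\,\ip{e}{\rho_xe}>0}\ip{e}{\rho_xe}^{\alpha-1}\rho_x .
\end{equation}
The same holds for tensor powers of $\rho$, and $R(e\otimes e')=R(e)\otimes R(e')$.

Let $Y$ be a certificate and $\{e_y\}$ an optimal measurement. By~\eqref{eq:cert} and~\eqref{eq:slack}, the function $\|e\|^2-\ip{e}{Ye}$ is minimal at each $e_y$. Hence $Ye_y=R(e_y)e_y$. By (ii), the products $e_{y^n}=e_{y_1}\otimes\dots\otimes e_{y_n}$ form an optimal measurement for $\rho^{\otimes n}$. So any certificate $Y_n$ for $\rho^{\otimes n}$ satisfies $Y_ne_{y^n}=R(e_{y^n})e_{y^n}=Y^{\otimes n}e_{y^n}$. These vectors span $\cH^{\otimes n}$, and therefore $Y_n=Y^{\otimes n}$.

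Now let $\|a\|=\|b\|=1$ and let $n$ be even. For a suitable phase $\zeta$, the vector $v=a^{\otimes n}+\zeta b^{\otimes n}$ satisfies
\begin{equation}
2|\ip{b}{Ya}|^n\le\ip{a}{Ya}^n+\ip{b}{Yb}^n+2|\ip{b}{Ya}|^n=\ip{v}{Y^{\otimes n}v}\le\|v\|^2\le4 .
\end{equation}
Letting $n\to\infty$ shows that $Y$ is contractive. Thus $\Pi_s(\rho)\ge\tr Y=\Gamma_s(\rho)$.
\end{pf}

We next verify condition (iii) for two large classes of states. We do so by showing that the certificate is positive, which is a familiar route to product theorems in semi-definite programming~\cite{MS}.

\begin{theorem}\label{thm:classes}
Let $s\in(0,1]$. We have $\Pi_s(\rho)=\Gamma_s(\rho)$, and hence $\sE_s(\rho)=sH_\alpha^{\uparrow,M}(X|B)_\rho$, in each of the following cases:
\begin{enumerate}
\item[(a)] $d_B=2$, with any alphabet, any prior, and any states;
\item[(b)] $\Gamma_s(\rho)\ge|\cX|^s(1-\mu)$. This holds for every $\rho$ once $s$ is so small that $|\cX|^s(1-\mu)\le1$.
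\end{enumerate}
The same conclusion holds for tensor products of such states.
\end{theorem}

\begin{pf}
By~\eqref{eq:psd}, it suffices to show that a certificate $Y$ is positive semi-definite. The statement about products then follows from~\eqref{eq:mult} and the submultiplicativity of $\Gamma_s$.

(a) An optimal measurement contains two linearly independent vectors. Rescale them to $a,b$ with $\|a\|=\|b\|=1$. By~\eqref{eq:slack}, $\ip{a}{Ya}=\ip{b}{Yb}=1$. For a suitable phase $\zeta$, applying~\eqref{eq:cert} to $a+\zeta b$ gives $2+2|\ip{a}{Yb}|\le\|a+\zeta b\|^2\le4$. In the basis $(a,b)$, the form $\ip{\cdot}{Y\cdot}$ therefore has diagonal entries $1$ and off-diagonal entries of modulus at most $1$. Hence $Y\ge0$.

(b) By~\eqref{eq:cost} and~\eqref{eq:cert}, $Z:=|\cX|^s\rho_B-Y$ is positive semi-definite. Its trace is $|\cX|^s-\Gamma_s(\rho)\le|\cX|^s\mu$. Thus $Z\le|\cX|^s\mu\one\le|\cX|^s\rho_B$, which says that $Y\ge0$.
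\end{pf}

\begin{remark}
Case (b) covers the imperfect key states considered in~\cite{HKDW}, when the imperfection is small. Suppose that $\frac12\|\rho_{XB}-\pi_X\otimes\rho_B\|_1\le\eps\le\mu/2$, where $\pi_X$ is maximally mixed. The Fuchs--van de Graaf inequality~\cite{FvdG} gives $\|\sqrt{\rho_{XB}}\sqrt{\pi_X\otimes\rho_B}\|_1\ge1-\eps$. Hence $\Gamma_1(\rho)\ge\Phi(\rho)\ge|\cX|(1-\eps)^2\ge|\cX|(1-\mu)$. Collective measurements therefore do not lower the exponent of such a key.
\end{remark}

\begin{remark}\label{rem:shannon}
Jensen's inequality gives $\sE_1\ge\sE_s/s$, and so $\sE_1(\rho)\ge\sup_{0<s\le1}\frac1s\ln\Pi_s(\rho)$. By case (b), the term with small $s$ equals $H_\alpha^{\uparrow,M}(X|B)_\rho$. Arimoto's conditional entropy of order $\alpha<1$ is at least Shannon's. Hence our bounds also imply
\begin{equation}\label{eq:shannon}
\sE_1(\rho)\ge\inf_{\{E_y\}}H(X|Y),
\end{equation}
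which can otherwise be deduced from the additivity of the accessible information~\cite{DLT}.
\end{remark}

\subsection{The sandwiched conditional entropy}

The next theorem identifies the full-rank states for which the formula proposed in~\cite{HKDW} holds. The sufficiency of condition (iii) is proved by the construction that Fuchs and Caves~\cite{FC} used for two states.

\begin{theorem}\label{thm:sandwiched}
Suppose that every $\rho_x$ has full rank. The following are equivalent:
\begin{enumerate}
\item[(i)] $\sE_1(\rho)=\widetilde H^\uparrow_{1/2}(X|B)_\rho$;
\item[(ii)] $H^{\uparrow,M}_{1/2}(X|B)_\rho=\widetilde H^\uparrow_{1/2}(X|B)_\rho$;
\item[(iii)] $\rho_x=M_xZM_x$ for some $Z>0$ and some mutually commuting operators $M_x>0$.
\end{enumerate}
If $|\cX|\ge3$ and $d_B\ge2$, these conditions hold only on a set of Lebesgue measure zero.
\end{theorem}

\begin{pf}
By~\eqref{eq:old}, (ii) implies (i).

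Assume (i). Then $\Pi_1(\rho)=\Phi(\rho)$ by Theorem~\ref{thm:lower}. Let $A=\sum_xA_x$ attain the maximum in~\eqref{eq:Phi}. Any competitor $A'$ has $\operatorname{Re}\tr A^\dagger A'\le\|A\|_2\|A'\|_2\le\tr A^\dagger A$. So each $U_x$ maximizes $\operatorname{Re}\tr A^\dagger\sqrt{\rho_x}\,U_x$. This means that $\operatorname{Re}\tr A^\dagger A_x=\|A^\dagger A_x\|_1$, and hence $A^\dagger A_x\ge0$.

Let $\{a_j,b_j\}$ be non-zero vectors attaining $\Pi_1(\rho)$. By~\eqref{eq:triangle},
\begin{equation}
\Phi(\rho)=\sum_j\ip{A^\dagger b_j}{A^\dagger a_j}\le\sum_j|A^\dagger a_j|\,|A^\dagger b_j|\le\sum_j\|a_j\|\,\|b_j\|=\Phi(\rho).
\end{equation}
Thus~\eqref{eq:triangle} is an equality at each $a_j$. The vectors $A_x^\dagger a_j$ are non-zero, so $A_x^\dagger a_j=m_{xj}A^\dagger a_j$ with $m_{xj}>0$. The $a_j$ span $\cH$ and $A_x$ is invertible, so $A$ is invertible. The operators $M_x:=(A^\dagger)^{-1}A_x^\dagger$ have all the $a_j$ as eigenvectors, and therefore commute. They are positive definite, because $M_x=(A^\dagger)^{-1}(A_x^\dagger A)A^{-1}$ and $A_x^\dagger A=A^\dagger A_x>0$. Finally, $A_x=M_xA$ gives $\rho_x=M_xAA^\dagger M_x$. This proves (iii).

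Assume (iii), and put $A_x:=M_x\sqrt Z$. Since $A_xA_x^\dagger=\rho_x$, this operator has the form $\sqrt{\rho_x}\,U_x$. Let $\{e_y\}$ be a common orthonormal eigenbasis of the $M_x$. Each $A_x^\dagger e_y$ is a positive multiple of $\sqrt Ze_y$, so $\|e_y\|=|A^\dagger e_y|$. Hence $\Gamma_1(\rho)\le\tr AA^\dagger\le\Phi(\rho)$, which gives (ii).

For the last claim, let $N:=\sum_xM_x$. Replacing $M_x$ by $M_xN^{-1}$ and $Z$ by $NZN$, we may assume that $\sum_xM_x=\one$. The tuples $(\rho_x)_x$ of the form (iii), without normalization, then form a cone that is a smooth image of a manifold of dimension
\begin{equation}
d_B^2+(d_B^2-d_B)+(|\cX|-1)d_B=|\cX|d_B^2-(|\cX|-2)(d_B^2-d_B).
\end{equation}
The three terms on the left count $Z$, the common eigenprojections, and the eigenvalues. When $|\cX|\ge3$ and $d_B\ge2$, this is less than the dimension $|\cX|d_B^2$ of the space of all tuples.
\end{pf}

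\section{Simple examples}\label{sec:examples}

Throughout this section $s=1$.

\subsection{BB84 states}

Let the four states $|0\rangle,|1\rangle,|+\rangle,|-\rangle$ be equiprobable. For a unit vector $e$ with Bloch vector $(r_1,r_2,r_3)$, put $\xi:=\sqrt{1-r_3^2}$ and $\eta:=\sqrt{1-r_1^2}$. Then $\xi+\eta\ge\xi^2+\eta^2\ge1$. Since $\sqrt{1+\xi}\ge1+(\sqrt2-1)\xi$ on $[0,1]$,
\begin{equation}
\|e\|=\tfrac12\big(\sqrt{1+\xi}+\sqrt{1+\eta}\big)\ge\tfrac12(1+\sqrt2),
\end{equation}
with equality at $|0\rangle$ and $|1\rangle$. Every measurement has $\sum_y|e_y|^2=2$, so $\Gamma_1=(1+\sqrt2)^2/2$. By Theorem~\ref{thm:classes}(a),
\begin{equation}
\sE_1=\ln\big(\tfrac32+\sqrt2\big).
\end{equation}
By contrast, $\Phi=\max_\sigma(\sum_x\sqrt{\tr\rho_x\sigma})^2=2$, by the Cauchy--Schwarz inequality and the choice $\sigma=\one/2$.

A perturbation of this example shows that the catalyst in Theorem~\ref{thm:catalyst} cannot always be omitted. Replace each BB84 vector $\psi_x$ by $\sqrt{1-\eps}\,\psi_x\oplus\sqrt\eps\,\delta_x$. The new vectors are linearly independent, and~\eqref{eq:gram} gives $\Pi_1=1+\sqrt2(1-\eps)$. Every measurement of the original states has $H(X|Y)\ge\frac32\ln2$~\cite{DHLST}. For each measurement, the perturbation moves $p_{XY}$ by at most $\sqrt\eps$ in total variation. The conditional entropy has a modulus of continuity that depends only on $|\cX|$~\cite{AF}. Hence~\eqref{eq:shannon} gives $\liminf_{\eps\to0}\sE_1\ge\ln(2\sqrt2)>\ln(1+\sqrt2)$. So $\sE_1>\ln\Pi_1$ for small $\eps>0$, and the catalyst strictly lowers the cost of guessing this ensemble.

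\subsection{Qubit trine states}

Let $\psi_k=\cos\frac{2\pi k}3|0\rangle+\sin\frac{2\pi k}3|1\rangle$, for $k=1,2,3$, be equiprobable. The numbers $v_k=\ip{\psi_k}{e}$ sum to zero and satisfy $|v|^2=\frac32|e|^2$. Thus $|v_k|\le\frac12|v|_1$, and
\begin{equation}
\|e\|^2=\tfrac13|v|_1^2\ge\tfrac23|v|^2=|e|^2 .
\end{equation}
Equality holds when $e$ is orthogonal to one of the $\psi_k$, and the three vectors $\sqrt{2/3}\,\psi_k^\perp$ form a measurement. By Theorem~\ref{thm:classes}(a), $\sE_1=\ln2$. The lower bound in~\eqref{eq:old} is $\ln\frac32$, by the same computation as above.

\subsection{Ensembles that require collective measurements}

For $\frac12\le t<\frac1{\sqrt3}$, consider the weighted Gram matrix
\begin{equation}
K_t=\frac13\begin{pmatrix}1&it&-it\\-it&1&it\\it&-it&1\end{pmatrix},
\end{equation}
whose eigenvalues are $\frac13$ and $\frac13(1\pm\sqrt3\,t)$. By~\eqref{eq:gram}, $\Pi_1=1+2t$.

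For $t>\frac12$ we have $\Pi_1<\Gamma_1$, by a phase argument due to Xu~\cite{Xu}. Suppose that $K_t=\sum_yv_yv_y^\dagger$ with $\sum_y|v_y|_1^2=\sum_{x,x'}|(K_t)_{xx'}|$. Then each entry of each $v_yv_y^\dagger$ is a non-negative multiple of the corresponding entry of $K_t$. The product of the $(1,2)$, $(2,3)$, and $(3,1)$ entries is real for $v_yv_y^\dagger$, but is non-zero and imaginary for $K_t$. So each $v_y$ has a zero coordinate, and $|v_y|_1^2\le2|v_y|^2$. Summing over $y$ gives $1+2t\le2$, a contradiction.

Now mix each of the three states with a small amount of the maximally mixed state. As that amount tends to zero, the ratio of the new norm to the old one tends to one uniformly. So $\Pi_1<\Gamma_1$ persists, and Theorem~\ref{thm:criterion} gives $\sE_1<\ln\Gamma_1$. Thus Theorem~\ref{thm:classes}(a) does not extend to qutrits.

Our last example has an exactly known exponent that separate measurements cannot attain. Take the six pure states with weighted Gram matrix $\frac12K_t\oplus\frac12K^{(0)}$, where $K^{(0)}$ belongs to $\omega_0$. We claim that for all $t>\frac12$ sufficiently close to $\frac12$,
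\begin{equation}\label{eq:six}
\sE_1=\ln\Pi_1=\ln\big(t+\tfrac54\big)<\ln\Gamma_1 .
\end{equation}
The value of $\Pi_1$ follows from~\eqref{eq:gram}. If $\Gamma_1$ were equal to it, each optimal vector would be supported in a single block, and the phase argument would again give a contradiction. It remains to bound $\sE_1$ from above.

We use Theorem~\ref{thm:upper} with $\lambda=1$, in Gram coordinates and block by block, scaling all vectors by $1/\sqrt2$ at the end. With indices modulo $3$,
\begin{equation}
K_{1/2}=\tfrac16\sum_x(\delta_x-i\delta_{x+1})(\delta_x-i\delta_{x+1})^\dagger ,
\end{equation}
so $\Gamma_1(K_{1/2})=2$. Adding the six non-zero entries of $K_t-K_{1/2}$ one at a time gives a balanced decomposition of $K_t$ of cost $1+2t$. For this decomposition,
\begin{equation}
\sum_ja_ja_j^\dagger=\sum_jb_jb_j^\dagger=K_{1/2}+\tfrac{2t-1}3\one\le m_tK_t,
\end{equation}
where $m_t\to1$ as $t\to\frac12$. In the first block, use this decomposition with weights $1/m_t$, and an optimal measurement with weights $1$. In the second block, use the measurement and weights of~\eqref{eq:209} for both families. Then
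\begin{equation}
2z=\max\Big\{1+2t+\tfrac32,\ \ m_t(1+2t)+\tfrac{209}{140},\ \ \Gamma_1(K_t)+\tfrac{209}{140}\Big\}.
\end{equation}
By~\eqref{eq:gram}, $\Gamma_1$ is convex in the Gram matrix, and hence continuous on positive definite matrices. So $\Gamma_1(K_t)\to2$ as $t\to\frac12$. Since $\frac{209}{140}<\frac32$, the first term is the largest for $t$ near $\frac12$. This proves~\eqref{eq:six}.

\section{Open questions}

We have determined the exponent for every state in the presence of a catalyst, and for several classes of states without one. The following questions remain.
\begin{enumerate}
\item Is there a single-letter formula for $\sE_1(\rho)$ when it lies strictly between $\ln\Pi_1(\rho)$ and $\ln\Gamma_1(\rho)$?
\item Does Theorem~\ref{thm:criterion} hold at $s=1$ without the assumption of full rank? Our proof uses this assumption only to differentiate the norm.
\item What replaces these results for moments of order $s>1$, where $\|\cdot\|$ need not satisfy the triangle inequality?
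\end{enumerate}

\end{document}
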